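\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[margin=1.5in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\wpt}{\widetilde{\wp}}
\newcommand{\Xh}{\widehat{X}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Xreg}{X_{\mathrm{reg}}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
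\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[The toricness criterion for spherical varieties]{A Jacobian Proof of the Toricness Criterion for Spherical Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gagliardi, Hofscheier and Pearson proved that the invariant \(\wpt\) of a complete spherical variety is non-negative, and vanishes exactly for toric varieties. We give a short proof, by computing the order of one Jacobian along one valuation of the Cox ring. It uses neither the minimal model program nor any classification, and it needs no reduction to the \(\QQ\)-Gorenstein or projective case.
\end{abstract}

\maketitle

%----------------------------------------------------------------------
\section{Introduction}\label{sec:intro}

All varieties and groups are defined over \(\CC\).

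Let \(G\) be a connected reductive group with Borel subgroup \(B\). A normal irreducible \(G\)-variety is called \emph{spherical} if it contains a dense \(B\)-orbit. Toric varieties are the case where \(G\) is a torus, but a variety that is spherical for some other group may well be toric too. For complete varieties, Gagliardi and Hofscheier conjectured that a linear program decides when this happens \cite[Conjecture~1.4]{GH17}. The conjecture was proved by Gagliardi, Hofscheier and Pearson \cite{GHP26}, who deduced a smoothness criterion from it. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Main theorem}

Let \(X\) be a spherical variety. Write \(\M\) for the lattice of weights of \(B\)-semi-invariant rational functions on \(X\), and \(\rk X\) for its rank. The function \(f_\chi\) of weight \(\chi\in\M\) is unique up to a scalar. Our valuations are \(\QQ\)-valued and trivial on \(\CC\), and the trivial valuation is allowed. A valuation \(\nu\) of \(\CC(X)\) defines a linear form on \(\M_\QQ\) by \(\langle\nu,\chi\rangle\coloneqq\nu(f_\chi)\). The forms coming from \(G\)-invariant valuations make up the valuation cone \(\V\), and
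\[
\T\coloneqq\{\vartheta\in\M_\QQ\mid\langle\nu,\vartheta\rangle\le0\text{ for all }\nu\in\V\}
\]
is the cone spanned by the spherical roots.

Let \(\Delta\) be the finite set of \(B\)-invariant prime divisors of \(X\), and let \(\rho(D)\) be the linear form defined by \(\ord_D\). Let \(-K_X=\sum_{D\in\Delta}m_DD\) be Brion's anticanonical divisor, recalled in Theorem~\ref{thm:brion}, and put
\[
Q^*\coloneqq\{\vartheta\in\M_\QQ\mid m_D+\langle\rho(D),\vartheta\rangle\ge0\text{ for all }D\in\Delta\}.
\]

\begin{defin}[{\cite{GH17,GHP26}}]
We set
\[
\wpt(X)\coloneqq\dim X-\rk X-\sup_{\vartheta\in Q^*\cap\T}\ \sum_{D\in\Delta}\bigl(m_D-1+\langle\rho(D),\vartheta\rangle\bigr).
\]
\end{defin}

\begin{rem}
This number can be read off from the spherical skeleton \(\mathscr{R}_X\), and is also denoted by \(\wpt(\mathscr{R}_X)\) in \cite{GHP26}. Skeletons play no role below.
\end{rem}

We prove the theorem in its full form, including the gap between \(0\) and \(1\).

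\begin{thm}[{\cite[Theorem~1.3 and Section~5]{GHP26}}]\label{thm:main}
Every complete spherical variety \(X\) satisfies \(\wpt(X)\ge0\), and the following are equivalent:
\begin{enumerate}
\item \(\wpt(X)=0\);
\item \(\wpt(X)<1\);
\item \(X\) is isomorphic to a toric variety.
\end{enumerate}
\end{thm}

Special cases were known earlier. The horospherical case follows from work of Pasquier (see \cite[Remark~1.7]{GH17}), and symmetric varieties were treated in \cite{GH17}. In 2025, Bravi and Pezzini \cite{BP} settled the case of a reductive general isotropy group, and computed \(\wpt\) for multiplicity free spaces without using their classification. In the same year, Gagliardi, Hofscheier and Pearson \cite{GHP25} proved the inequality and (2)\(\Rightarrow\)(3) for \(\QQ\)-Gorenstein \(X\). They applied the characterisation of toric varieties by Brown, McKernan, Svaldi and Zong \cite{BMSZ}, which rests on the minimal model program. The proof of 2026 in \cite{GHP26} reduces to that case by an algorithm on Luna data and colored fans, and obtains (3)\(\Rightarrow\)(1) by solving the linear program for \(42\) families of multiplicity free spaces.

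\subsection{Technique of the proof}

Let \(A\) be the Cox ring of \(X\), let \(n\) be its dimension, and let \(\mm\) be its homogeneous maximal ideal. Brion's divisor is cut out by an element \(s\in A\). A divisor in the normalised blow-up of \(\mm\) gives an invariant valuation \(v\) with \(v\ge1\) on \(\mm\), and the definition of \(\wpt\) yields \(\wpt(X)\ge n-v(s)\) at once. A computation in local coordinates shows that
\[
n-v(s)=v(J),
\]
where \(J\in A\) is the Jacobian of \(n\) elements of \(\mm\). Hence \(\wpt(X)\ge0\). If \(\wpt(X)<1\), then \(J\notin\mm\), and Euler's formula forces \(A\) to be a polynomial ring. Conversely, if \(A\) is a polynomial ring, then the multidegree of \(s\) gives an optimal point of the linear program.

Several of these ideas have precedents. Proving toricness through smoothness of \(\Spec A\) at \(\mm\) is the strategy of \cite{BMSZ}, where the case of Picard number one is attributed to Cheltsov. The spherical structure of \(\Spec A\) is studied in \cite{Br07,Ga14,GH17}. For varieties of Fano type, Pearson \cite{Pe} bounds a related linear program by the \(F\)-pure threshold of \(\mm\), and Moraga \cite[Lemma~4.4]{Mo} expresses the absolute complexity through the log canonical threshold of \(\mm\). Our local computation is that of a Mather discrepancy (see \cite{Is}), and Lemma~\ref{lem:euler} is an elementary case of the graded Zariski--Lipman theorem of Hochster \cite{Ho}. The optimal point is the one found by Bravi and Pezzini \cite[Proposition~4.1]{BP}, although we show that it lies in \(\T\) by a different argument. None of these results on toricness, thresholds or optimal points is used in the proof.

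In Section~\ref{sec:background} we state the standard facts that we do use, and lift Brion's divisor to the Cox ring. Section~\ref{sec:inequality} contains the Jacobian argument. In Section~\ref{sec:toric} we treat polynomial Cox rings and finish the proof of Theorem~\ref{thm:main}. Two examples follow in Section~\ref{sec:examples}.

%----------------------------------------------------------------------
\section{The \texorpdfstring{\(\wpt\)}{p-tilde} function and the Cox ring}\label{sec:background}

We begin with the statement that defines the coefficients \(m_D\). We phrase it for differential forms, which are dual to anticanonical sections.

\begin{thm}[{\cite[Proposition~4.1]{Br97}, \cite[Theorems~1.2 and~1.4]{GH15}}]\label{thm:brion}
Let \(Z\) be a spherical \(G\)-variety, let \(P\supseteq B\) be the stabiliser of its open \(B\)-orbit, and let \(\kappa\) be the sum of the roots of the unipotent radical of \(P\). Up to a scalar, \(Z\) has a unique non-zero rational form \(\omega_Z\) of top degree that is \(B\)-semi-invariant of weight \(-\kappa\). Its divisor is \(-\sum_Dm_DD\), summed over the \(B\)-invariant prime divisors of \(Z\), and \(m_D=1\) whenever \(D\) is \(G\)-invariant.
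\end{thm}

From now on \(X\) is a complete spherical variety. Theorem~\ref{thm:main} is trivial for a point, so we assume \(\dim X>0\). The map \(\chi\mapsto\divv(f_\chi)\) gives an exact sequence \(0\to\M\to\ZZ^\Delta\to\Cl(X)\to0\); see \cite[Section~17]{Ti}. Put
\[
n\coloneqq\dim X+\rk\Cl(X)=\dim X-\rk X+|\Delta|,\qquad a_D(\vartheta)\coloneqq m_D+\langle\rho(D),\vartheta\rangle.
\]
Then \(Q^*\) is defined by the inequalities \(a_D\ge0\), and
\begin{equation}\label{eq:program}
\wpt(X)=n-\sup_{\vartheta\in Q^*\cap\T}\ \sum_{D\in\Delta}a_D(\vartheta).
\end{equation}

Let \(A=\bigoplus_{[D]\in\Cl(X)}H^0(X,\mathcal{O}_X(D))\) be the Cox ring of \(X\). Its grading defines an action of the diagonalisable group \(H\coloneqq\Spec\CC[\Cl(X)]\) on \(Y\coloneqq\Spec A\). We use the following standard facts, all of which allow torsion in \(\Cl(X)\).

\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} The ring \(A\) is a finitely generated normal domain \cite[Section~4.3]{Br07}, \cite[Sections~1.5.1 and~4.5.4]{ADHL}.
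\item\label{C2} There are an \(H\)-stable open subset \(\Xh\subseteq Y\) and a good quotient \(\pi\colon\Xh\to X\) by \(H\). Over the smooth locus \(\Xreg\) it is an \'etale-locally trivial principal \(H\)-bundle, and the complement of \(\pi^{-1}(\Xreg)\) in \(Y\) has codimension at least two \cite[Section~1.6]{ADHL}. In particular \(\dim Y=n\).
\item\label{C3} Up to scalars, the non-zero homogeneous elements of \(A\) are the canonical sections \(s_D\) of the effective Weil divisors \(D\) on \(X\), and sums of divisors correspond to products. Over \(\Xreg\), the function \(s_D\) has divisor \(\pi^*D\). The homogeneous fractions of degree zero form the field \(\CC(X)\) \cite[Sections~1.5 and~1.6]{ADHL}.
\item\label{C4} After \(G\) is replaced by a finite cover, it acts on \(Y\) so that the action commutes with \(H\), the set \(\Xh\) is stable, and \(\pi\) is equivariant \cite[Section~4.2.3]{ADHL}.
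\item\label{C5} If \(X\) is toric, then \(A\) is a polynomial ring \cite{Cox}.
\end{enumerate}

A finite cover of \(G\) changes none of the data in \eqref{eq:program}, so we fix an action as in \ref{C4} and put \(\Gt\coloneqq G\times H^\circ\). A homogeneous \(B\)-eigenvector in \(A\) has a \(B\)-invariant divisor. By \ref{C3} it is therefore a \emph{monomial}, by which we mean a scalar multiple of a product of sections \(s_D\) with \(D\in\Delta\). Likewise, up to a scalar,
\begin{equation}\label{eq:fchi}
f_\chi=\prod_{D\in\Delta}s_D^{\langle\rho(D),\chi\rangle}\qquad(\chi\in\M).
\end{equation}

Since \(X\) is complete, no non-zero effective divisor is trivial in \(\Cl(X)_\QQ\). So there is a homomorphism \(\deg\colon\Cl(X)\to\ZZ\) that is positive on \([D]\) for all \(D\in\Delta\). Each non-zero homogeneous component of \(A\) contains a \(B\)-eigenvector, hence a monomial. Therefore \(\deg\) defines a non-negative grading of \(A\) whose degree zero part is \(\CC\). The elements of positive degree span a \(G\times H\)-stable maximal ideal \(\mm\), which contains \(s_D\) for all \(D\in\Delta\). Finally, we set
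\[
s\coloneqq\prod_{D\in\Delta}s_D^{m_D}.
\]

\begin{prop}\label{prop:volume}
The \(\Gt\)-variety \(Y\) is spherical, and \(\divv(s\,\omega_Y)=0\).
\end{prop}

\begin{proof}
Let \(X^\circ\subseteq\Xreg\) be the open \(B\)-orbit, with stabiliser \(P\). By \ref{C2}, the open set \(\pi^{-1}(X^\circ)\) is an orbit of \(B\times H\). It is irreducible, so it is also an orbit of \(B\times H^\circ\). Its stabiliser in \(\Gt\) is \(P\times H^\circ\). Thus \(Y\) is spherical, with the same weight \(\kappa\) as \(X\).

Among the \(s_D\) with \(D\in\Delta\), choose \(t_1,\dots,t_r\) whose classes form a basis of \(\Cl(X)_\QQ\). The form
\[
\eta\coloneqq\pi^*\omega_X\wedge\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_r}{t_r}
\]
is \(B\times H^\circ\)-semi-invariant of weight \(-\kappa\). Let \(W\subseteq\Xreg\) be an open set on which the divisor corresponding to each \(t_i\) has an equation \(g_i\). Then \(u_i\coloneqq t_i/g_i\) is a unit on \(\pi^{-1}(W)\). Replacing \(t_i\) by \(u_i\) leaves \(\eta\) unchanged, because \(\omega_X\wedge dg_i=0\). On a fibre of \(\pi\), identified with \(H\), the \(u_i\) are non-zero multiples of \(r=\dim H\) independent characters. So the \(du_i/u_i\) trivialise the relative cotangent bundle of the smooth morphism \(\pi^{-1}(W)\to W\). It follows that \(\eta\ne0\) and that
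\[
\divv(\eta)=\pi^*\divv(\omega_X)=-\divv(s)
\]
on \(\pi^{-1}(\Xreg)\), hence on \(Y\). The uniqueness in Theorem~\ref{thm:brion} gives \(\eta=\omega_Y\) up to a scalar.
\end{proof}

%----------------------------------------------------------------------
\section{The inequality in Theorem~\ref{thm:main}}\label{sec:inequality}

The goal of this section is the following statement.

\begin{prop}\label{prop:inequality}
We have \(\wpt(X)\ge0\). If \(\wpt(X)<1\), then \(A\) is a polynomial ring.
\end{prop}

We deduce it from two lemmas about Jacobians.

\begin{defin}
The \emph{Jacobian} of \(x_1,\dots,x_n\in A\) is the function defined by
\begin{equation}\label{eq:jacobian}
dx_1\wedge\dots\wedge dx_n=J(x_1,\dots,x_n)\,s\,\omega_Y.
\end{equation}
\end{defin}

By Proposition~\ref{prop:volume}, this function is regular on the smooth locus of \(Y\). As \(Y\) is normal, it belongs to \(A\).

\begin{lemma}\label{lem:valuation}
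There are a \(\Gt\)-invariant valuation \(v\) of \(\CC(Y)\), with \(v\ge0\) on \(A\) and \(v\ge1\) on \(\mm\), and elements \(x_1,\dots,x_n\in\mm\) such that
\[
v(s)+v\bigl(J(x_1,\dots,x_n)\bigr)=n.
\]
\end{lemma}

\begin{proof}
Let \(Y'\) be the normalisation of the blow-up of \(Y\) at \(\mm\). It is a spherical \(\Gt\)-variety with the same open orbit as \(Y\), so \(\omega_{Y'}=\omega_Y\). Let \(E\) be an irreducible component of the divisor defined by \(\mm\mathcal{O}_{Y'}\). Since \(\Gt\) is connected, \(E\) is \(\Gt\)-invariant. Theorem~\ref{thm:brion} gives \(\ord_E(\omega_Y)=-1\).

Generators \(x_1,\dots,x_\ell\) of \(\mm\) define a finite morphism \(Y'\to Y\times\PP^{\ell-1}\), and hence a finite morphism \(E\to\PP^{\ell-1}\). We may therefore number them so that \(e\coloneqq\ord_E(x_1)>0\) is the least order of an element of \(\mm\), and the functions \(y_i\coloneqq x_i/x_1\), for \(2\le i\le n\), restrict to a transcendence basis of \(\CC(E)\). Near a general point of \(E\), write \(x_1=uz^e\), where \(z\) is an equation of \(E\) and \(u\) is a unit. Then \(z,y_2,\dots,y_n\) are \'etale coordinates there, and
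\[
dx_1\wedge\dots\wedge dx_n=x_1^{n-1}z^{e-1}\Bigl(eu+z\frac{\partial u}{\partial z}\Bigr)\,dz\wedge dy_2\wedge\dots\wedge dy_n.
\]
This form has order \(ne-1\) along \(E\). Taking orders in \eqref{eq:jacobian}, we find
\[
ne-1=\ord_E\bigl(J(x_1,\dots,x_n)\bigr)+\ord_E(s)-1.
\]
So \(v\coloneqq\frac1e\ord_E\) has the required properties.
\end{proof}

\begin{lemma}\label{lem:euler}
If \(J(x_1,\dots,x_n)\notin\mm\) for some \(x_1,\dots,x_n\in A\), then \(A\) is a polynomial ring.
\end{lemma}

\begin{proof}
Let \(f\in\mm\) be homogeneous. By Cramer's rule, \(df=\sum_ic_i\,dx_i\) with
\[
c_i=\frac{J(x_1,\dots,x_{i-1},f,x_{i+1},\dots,x_n)}{J(x_1,\dots,x_n)}\in A_\mm.
\]
Let \(\varepsilon\colon A\to\mm\) be the Euler derivation, which multiplies each homogeneous element by its degree in \(\ZZ\). Contracting with \(\varepsilon\) gives \(\deg(f)\,f=\sum_ic_i\,\varepsilon(x_i)\). Thus the \(n\) elements \(\varepsilon(x_i)\) generate \(\mm A_\mm\), and \(\dim\mm/\mm^2\le n\). By induction on the degree, homogeneous elements that span \(\mm/\mm^2\) generate the algebra \(A\). So \(A\) has dimension \(n\) and is generated by at most \(n\) elements.
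\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inequality}]
Take \(v\) and \(J\coloneqq J(x_1,\dots,x_n)\) from Lemma~\ref{lem:valuation}, and let \(\vartheta\in Q^*\cap\T\). The restriction \(\nu\) of \(v\) to \(\CC(X)\) is \(G\)-invariant, so \(\langle\nu,\vartheta\rangle\le0\). Using \(a_D(\vartheta)\ge0\), \(v(s_D)\ge1\) and \eqref{eq:fchi}, we obtain
\[
\sum_{D\in\Delta}a_D(\vartheta)\le\sum_{D\in\Delta}a_D(\vartheta)\,v(s_D)=v(s)+\langle\nu,\vartheta\rangle\le v(s)=n-v(J).
\]
By \eqref{eq:program}, \(\wpt(X)\ge v(J)\ge0\). If \(\wpt(X)<1\), then \(v(J)<1\). Hence \(J\notin\mm\), and Lemma~\ref{lem:euler} applies.
\end{proof}

%----------------------------------------------------------------------
\section{Toric varieties and polynomial Cox rings}\label{sec:toric}

Two statements remain to be proved.

\begin{prop}\label{prop:optimal}
If \(A\) is a polynomial ring, then \(\wpt(X)\le0\).
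\end{prop}

\begin{prop}\label{prop:toric}
If \(A\) is a polynomial ring, then \(X\) is isomorphic to a toric variety.
\end{prop}

The second is a version of the well-known converse to \ref{C5}; compare \cite{BH} and \cite[Section~6]{GH17}. We include a proof because \(X\) may be non-projective and \(\Cl(X)\) may have torsion.

For both proofs, assume that \(A\) is a polynomial ring. Choose a \(G\times H\)-stable complement \(V\) of \(\mm^2\) in \(\mm\), and decompose it into simple modules \(V_1,\dots,V_k\), of dimensions \(n_1,\dots,n_k\). Each \(V_i\) is homogeneous, and is simple as a \(G\)-module. The space \(V\) generates \(A\), and it has dimension \(n\) because \(Y\) is smooth. Hence
\[
A=\Sym V,\qquad Y=V_1^*\oplus\dots\oplus V_k^*,\qquad n_1+\dots+n_k=n.
\]
A highest weight vector of \(V_i\) is a monomial in \(\mm\setminus\mm^2\). Up to a scalar, it is thus \(s_{D_i}\) for some \(D_i\in\Delta\). Let \(x_1,\dots,x_n\) be a union of bases of the \(V_i\). Let the torus \(C\coloneqq(\CC^*)^k\) act on \(Y\) by scaling the summands; this action commutes with \(G\times H\).

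\begin{proof}[Proof of Proposition~\ref{prop:optimal}]
The torus \(C\) preserves the open \(B\times H^\circ\)-orbit of \(Y\). So Theorem~\ref{thm:brion} yields the same form \(\omega_Y\) for the group \(\Gt\times C\) as for \(\Gt\). Roots are trivial on the central torus \(C\), so \(\omega_Y\) is \(C\)-invariant. The forms \(s\,\omega_Y\) and \(dx_1\wedge\dots\wedge dx_n\) have neither zeros nor poles on the affine space \(Y\), so they agree up to a scalar. Comparing their \(C\)-weights gives
\begin{equation}\label{eq:multidegree}
s\in\Sym^{n_1}V_1\otimes\dots\otimes\Sym^{n_k}V_k.
\end{equation}
In particular, the \(B\)-semi-invariant fraction \(s_{D_1}^{n_1}\cdots s_{D_k}^{n_k}/s\) has degree zero in \(\Cl(X)\), and so equals \(f_\vartheta\) for some \(\vartheta\in\M\). Taking its divisor gives \(\sum_Da_D(\vartheta)D=\sum_in_iD_i\). Hence \(\vartheta\in Q^*\) and \(\sum_Da_D(\vartheta)=n\). By \eqref{eq:program}, it suffices to show that \(\vartheta\in\T\).

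Let \(\nu\) be a \(G\)-invariant valuation of \(\CC(X)\). By invariance, \(g\mapsto\nu\bigl((g\cdot s_{D_i})/s_{D_i}\bigr)\) is a group homomorphism \(G\to\QQ\). Its image is finite, since \(\nu\) takes finitely many values on the finite-dimensional space \(s_{D_i}^{-1}V_i\subseteq\CC(X)\). So the homomorphism is zero. The translates of \(s_{D_i}\) span \(V_i\), and thus \(\nu\ge0\) on \(s_{D_i}^{-1}V_i\). By \eqref{eq:multidegree}, \(1/f_\vartheta\) is a sum of products of elements of these spaces. Therefore \(\langle\nu,\vartheta\rangle=-\nu(1/f_\vartheta)\le0\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:toric}]
Since \(B\times H\) has an open orbit in \(Y\), its eigenspaces in \(A\) are lines, and \(C\) preserves each of them. Every \(G\times H\)-submodule of \(A\) is generated by such lines, so it is \(C\)-stable. Applying this to the ideal of \(Y\setminus\Xh\) shows that \(\Xh\) is \(C\)-stable.

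Call \(\{i\mid y_i\ne0\}\) the \emph{support} of \(y=(y_1,\dots,y_k)\in Y\). Suppose that \(\Xh\) contains a point with support \(I\). We claim that it contains every point \(y\) with support \(I\). Put \(Y_I\coloneqq\bigoplus_{i\in I}V_i^*\), and let \(U\) be the unipotent radical of \(B\).

As \(\pi\) is a good quotient, \(\pi(\Xh\cap Y_I)\) is closed in the complete variety \(X\). It is non-empty and \(G\)-stable, so it contains a \(B\)-fixed point. The unique closed \(H\)-orbit in the fibre over this point lies in \(Y_I\) and is \(U\)-stable. Its components are isomorphic to tori, so \(U\) acts trivially on it. Thus \(\Xh\) meets the fixed space \(Y_I^U\).

On the other hand, the closure of the \(G\)-orbit of the image of \(y\) in \(\prod_{i\in I}\PP(V_i^*)\) contains a \(B\)-fixed point. The only such point is given by the lines \((V_i^*)^U\). So the closure of \((G\times C)\cdot y\) contains \(Y_I^U\), and therefore meets \(\Xh\). Since \(\Xh\) is open and \(G\times C\)-stable, we get \(y\in\Xh\), as claimed.

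The torus \((\CC^*)^n\) that scales the coordinates \(x_1,\dots,x_n\) preserves supports, so it preserves \(\Xh\). It commutes with \(H\), and hence acts on the normal variety \(X=\Xh/\!\!/H\) with a dense orbit. So \(X\) is toric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality is part of Proposition~\ref{prop:inequality}, and (1)\(\Rightarrow\)(2) is trivial. Propositions~\ref{prop:inequality} and~\ref{prop:toric} give (2)\(\Rightarrow\)(3). If \(X\) is toric, then \(\wpt(X)\le0\) by \ref{C5} and Proposition~\ref{prop:optimal}. Together with the inequality, this gives (3)\(\Rightarrow\)(1).
\end{proof}

%----------------------------------------------------------------------
\section{Examples}\label{sec:examples}

We illustrate each half of the argument with an example.

\begin{example}[The gap is sharp]
Let \(X=\{q=0\}\subseteq\PP^n\) be a smooth quadric with \(n\ge4\), and let \(G=\mathrm{SO}_{n+1}\). Then \(\M=0\), and \(\Delta\) consists of one hyperplane section \(D\), with \(m_D=n-1\). The Cox ring is \(\CC[x_0,\dots,x_n]/(q)\), and \(v\) is the order of vanishing at the vertex. Up to a scalar, \(J(x_1,\dots,x_n)=\partial q/\partial x_0\). So \(v(s)=n-1\) and \(\wpt(X)=v(J)=1\).
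\end{example}

\begin{example}[An optimal point]
Let \(X\) be the projective space of symmetric \(\ell\times\ell\) matrices with \(\ell\ge2\), and let \(G=\mathrm{SL}_\ell\). The sections \(s_D\) are the leading principal minors \(p_1,\dots,p_\ell\), and \(s=p_1\cdots p_\ell\). This has degree \(n=\binom{\ell+1}{2}\), as \eqref{eq:multidegree} predicts. With \(p_0\coloneqq1\), the spherical roots \(\lambda_j\) are the weights of the functions \(p_j^2/(p_{j-1}p_{j+1})\) for \(1\le j<\ell\). The proof of Proposition~\ref{prop:optimal} gives \(f_\vartheta=p_1^n/(p_1\cdots p_\ell)\), that is,
\[
\vartheta=\sum_{j=1}^{\ell-1}\binom{\ell-j+1}{2}\lambda_j.
\]
This recovers entry (5) of the list in \cite[Section~7]{GHP26}.
\end{example}

%----------------------------------------------------------------------
\end{document}
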